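\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\PE}{\mathbb{P}E^*}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\Lie}[1]{\mathfrak{#1}}
\newcommand{\Autr}{\operatorname{Aut}_{\mathrm{red}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
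\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Extremal metrics and K-stability of ruled manifolds]{Extremal Metrics And Relative K-Stability Of Ruled Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the projectivization of a holomorphic vector bundle over a compact extremal K\"ahler manifold, in classes that make the fibres small. For all equivariant small deformations of a direct sum of stable bundles satisfying a moment map condition, we prove that extremal metrics exist if and only if the projectivization is relatively K-polystable, and we reduce this to finitely many inequalities. The bundle need not be simple or semistable, and automorphisms of the base need not lift to it. Over a polarized base we show that existence forces the extremal vector field to lift. Finally, contrary to an expectation of Ortu and Sektnan, we show that subsheaves do not decide existence when the graded object is not locally free.
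\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact complex manifold of dimension $m$ with an extremal K\"ahler metric $\omega$, and let $X_S$ be the Killing field whose potential is the scalar curvature $S(\omega)$. Let $E$ be a holomorphic vector bundle of rank $r\ge2$ on $M$. We write $\pi:Y=\PE\to M$, so that $\pi_*\cO(1)=E$, and we ask when the classes
\[
\cK_k=2\pi c_1(\cO(1))+k\,\pi^*[\omega],\qquad k\gg0,
\]
contain extremal metrics.

Hong \cite{H1} found constant scalar curvature K\"ahler (cscK) metrics when $E$ is Mumford stable and $M$ is cscK without holomorphic vector fields. In \cite{H2,H3} he allowed vector fields on $M$, and found a moment map condition for the action of $\operatorname{Aut}(M)$ on the moduli space of bundles. Lu and Seyyedali \cite{LS} extended this to extremal $\omega$. They assume that $E$ is stable, that $X_S$ lifts to $Y$, and that the moment map condition holds at a smooth point of the moduli space, with surjective derivative. Br\"onnle \cite{B} and Dervan and Sektnan \cite{DS1} treated direct sums of stable bundles when the vector fields of $M$ are absent or all lift. These conditions are sufficient, and obstructions were given by Ross and Thomas \cite{RT1}. Over curves much more is known \cite{ACGT,AK,JY}.

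The closest necessary and sufficient condition is due to Ortu and Sektnan \cite{OS}. They take $M$ cscK with trivial reduced automorphism group $\Autr(M)$, and $E$ simple and semistable with locally free graded object. They prove that cscK metrics exist for $k\gg0$ exactly when the test configurations defined by subsheaves of $E$ have positive Donaldson--Futaki invariant. Such results do not follow from the general existence theorems \cite{BJ,DZ,Tr}, which use stronger stability notions. Indeed, K-polystability alone does not always give a metric \cite{Liu}.

Here we give a necessary and sufficient condition over an arbitrary extremal base. For a hermitian metric $h$, let $\Theta$ be the trace-free part of $iF_h$ and let $B=\Lambda_\omega\Theta$. We call $h$ \emph{Yang--Mills} if $\Lambda_\omega F_h$ is parallel. By the Donaldson--Uhlenbeck--Yau theorem, such a metric exists exactly on direct sums of stable bundles, of any slopes. Let $\kappa$ be the harmonic form in $2\pi c_1(E)/r$, write $\iota_{X_S}\kappa=-d\theta$, and put
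\[
\Sigma=\frac{|\Theta|^2}{r+1}+\langle\Ric(\omega),\kappa\rangle+\theta .
\]
This is our normalization of the function $\Sigma_E$ of \cite{LS}. Its $L^2$ projection to the Killing potentials defines a Killing field $X_\Sigma$, which is Hong's moment map.

Let $(E_0,h_0)$ be Yang--Mills, with $B=B_0$. Let $T$ be a compact torus of automorphisms of $\PP E_0^*$ which preserves $h_0$ and covers a torus $T_M$ of Hamiltonian isometries. We say that $(E_0,h_0)$ is \emph{$T$-critical} if
\[
iB_0\in\Lie t\qquad\text{and}\qquad X_S,\ X_\Sigma\in\Lie t_M .
\]
Let $G$ be the compact connected group of symmetries of $(E_0,h_0)$ commuting with $T$. A small $T$-invariant deformation $E$ of $E_0$ is represented by a vector $v$ in a finite dimensional representation of $G$ (Proposition \ref{slice}). The relative Futaki invariant of $(\PP E_0^*,\cK_k)$ is a linear function $\Fut_k$ on $\Lie g$. The main result reads as follows.

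\begin{thm}\label{main}
Let $(E_0,h_0)$ be $T$-critical. There are a number $k_0$ and a neighbourhood $\mathcal U$ of $E_0$ among the $T$-invariant holomorphic structures with the following property. If $E\in\mathcal U$, if $T$ is a maximal compact torus of $\Autr(\PE)$, and if $k\ge k_0$, then the following are equivalent.
\begin{enumerate}
\item[(i)] The class $\cK_k$ on $\PE$ contains an extremal metric.
\item[(ii)] $(\PE,\cK_k)$ is K-polystable relative to $T$.
\item[(iii)] $\Fut_k(\xi)>0$ for every $\xi\in\Lie g\setminus\Lie t$ such that $\exp(-it\xi)v$ stays bounded as $t\to+\infty$.
\end{enumerate}
The implication \textup{(iii)$\Rightarrow$(i)} does not require $T$ to be maximal.
\end{thm}

Condition (iii) amounts to finitely many inequalities between rational functions of $k$. Taking $E=E_0$, we obtain the theorem of \cite{LS} with no hypothesis on the moduli space or on the derivative of the moment map, in any K\"ahler class, and for direct sums.

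\begin{cor}\label{sum}
Let $E$ be a direct sum of stable bundles, with a Yang--Mills metric. If $X_S$ and $X_\Sigma$ lift to holomorphic vector fields on $\PE$, then $\cK_k$ contains an extremal metric for all $k\gg0$.
\end{cor}

Theorem \ref{main} gives more than this even for stable bundles. In Example \ref{points}, $E$ is stable and $X_\Sigma$ does not lift for any choice of $\omega$ in its class, yet cscK metrics exist.

In the next two results $T$ is a maximal compact torus of $\Autr(\PE)$ and $T_M$ is its image in $\Autr(M)$. By Calabi's theorem we may move $\omega$ by an automorphism so that it is $T_M$-invariant. The first result makes no stability assumption on $E$. It applies whenever $\Autr(M)$ is trivial, and also to toric bundles.

\begin{thm}\label{torus}
Suppose that $T_M$ is a maximal compact torus of $\Autr(M)$ and that $E$ has a Harder--Narasimhan--Seshadri filtration by subbundles. Then for $k\gg0$ the class $\cK_k$ contains an extremal metric if and only if $(\PE,\cK_k)$ is K-polystable relative to $T$.
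\end{thm}

The second shows that the lifting hypothesis of \cite{LS} is necessary.

\begin{thm}\label{nec}
Suppose that $[\omega]=2\pi c_1(L)$, and let $E$ be any holomorphic vector bundle. If $\cK_k$ contains an extremal metric for infinitely many positive integers $k$, then $X_S\in\Lie t_M$ and $E$ is a direct sum of semistable bundles.
\end{thm}

One would like a criterion of the same kind when $E$ degenerates to a singular sheaf. A subsheaf $\cS\subset E$ filters $\Sym^jE$ by the sheaves $\cS^i\cdot\Sym^{j-i}E$, and so defines a test configuration $\cY_\cS$. Ortu and Sektnan \cite[\S1]{OS} expect their criterion to remain valid without local freeness of the graded object. We show that it does not.

\begin{thm}\label{counter}
There are a K\"ahler--Einstein surface $M$ without holomorphic vector fields, polarized by $L=K_M$, and a simple semistable bundle $E$ of rank two, such that for all large integers $k$:
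\begin{enumerate}
\item $\DF(\cY_\cS)>0$ for every rank one subsheaf $\cS\subset E$ such that $\cO(1)\otimes L^k$ is relatively ample on $\cY_\cS$;
\item $(\PE,\cO(1)\otimes L^k)$ is K-unstable and has no extremal metric.
\end{enumerate}
\end{thm}

We do not know whether (i) and (ii) remain equivalent for bundles with singular limits.

As in \cite{H3,Sz,LS}, we first solve the extremal equation up to a finite dimensional error, and as in \cite{DS2,OS} we do so over a whole Kuranishi family. We also let the extremal metric of $M$ move under automorphisms. These motions and the deformations of the bundle enter the K-energy at the same order in $k$, through the moment map of \cite{AGG}. We then minimize the K-energy over the resulting finite dimensional family of metrics. This requires neither smoothness of the Kuranishi space nor a K\"ahler form on it.

Section 2 fixes conventions and constructs the Kuranishi family. Section 3 expands the scalar curvature. Sections 4 and 5 solve the equation up to the obstruction, first formally and then exactly. Theorem \ref{main} is proved in Section 6. Section 7 contains its applications and the proof of Theorem \ref{nec}, and Section 8 contains the counterexample.

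\section{Preliminaries}

For a real function $f$ on a K\"ahler manifold we put $X_f=J\nabla f$, so that $\iota_{X_f}\omega=-df$. If $X_f$ is Killing, the flow of $-\frac12JX_f$ moves $\omega$ with velocity $\ddb f$. We write $\Delta=\Lambda\ddb$ and $\mathcal D=\db\nabla^{1,0}$, and we let $\LL$ be the real part of $\mathcal D^*\mathcal D$. The linearization of the scalar curvature is $\phi\mapsto-\LL\phi+\frac12\langle\nabla S,\nabla\phi\rangle$. The group $\Autr$ is generated by the holomorphic vector fields with zeros.

Apart from the class of $\kappa$, only the projective bundle matters. We therefore take hermitian metrics up to conformal factors, and endomorphisms, curvatures and variations of connections to be trace-free. Automorphisms are those of the projective bundle. We omit $\pi^*$, and we put $\e=1/k$ and $n=m+r-1$.

For a $T$-invariant metric $\Omega\in\cK_k$, let $\ell(\Omega)$ be the $L^2$ projection of $S(\Omega)$ to the Hamiltonians of $\Lie t$, constants included. Put
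\[
R(\Omega)=S(\Omega)-\ell(\Omega),\qquad d\nu=\frac{\e^m(r-1)!}{(2\pi)^{r-1}}\,\frac{\Omega^n}{n!}.
\]
If $R(\Omega)=0$, then $\Omega$ is extremal. The vector field $\xi_\e\in\Lie t$ of $\ell(\Omega)$ does not depend on $\Omega$ \cite{FM}. The relative K-energy is the functional on $T$-invariant metrics with derivative $-\int\dot\phi R\,d\nu$. It is invariant under the complexification $T^c$. If $\xi$ is a Killing field commuting with $T$, with Hamiltonian $f$, then the derivative of this functional along the flow of $-\frac12J\xi$ is the same at every $T$-invariant metric, and equals
\[
\Fut_k(\xi)=-\int_YfR(\Omega)\,d\nu .
\]
Both $\xi_\e$ and $\Fut_k(\xi)$ are determined by equivariant characteristic numbers. Hence they are rational in $k$, and they are unchanged if the holomorphic structure of $E$ is replaced by another one invariant under the same vector fields.

\begin{thm}[\cite{SS,De}]\label{K}
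Suppose that a K\"ahler class contains an extremal metric, and let $T$ be a maximal compact torus of the reduced automorphism group. Then every normal $T$-equivariant test configuration has relative Donaldson--Futaki invariant $\DF_T\ge0$. The inequality is strict if the part of its generator orthogonal to $\Lie t$ has positive norm.
\end{thm}

This conclusion is what we mean by K-polystability relative to $T$. Suppose that the central fibre is smooth, and let $\xi$ generate the circle action, with $-J\xi$ flowing towards the central fibre. Then $\DF_T$ is a positive multiple of the relative Futaki invariant of $\xi$, and the norm condition says that $\xi\notin\Lie t$.

Now fix a $T$-critical pair $(E_0,h_0)$, with Chern connection $A_0$, Dolbeault operator $\db_0$ and curvature $F_0$. Since $iB_0\in\Lie t$, the endomorphism $B_0$ is parallel for every $T$-invariant connection and commutes with every $T$-invariant endomorphism. On such endomorphisms $\db_0^*\db_0=\frac12\nabla^*\nabla$. We use the following notation.
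\begin{itemize}
\item $\Lie k$ is the algebra of Hamiltonian Killing fields of $M$ commuting with $T_M$, and $\bar{\Lie k}$ is the space of their potentials. We define $\bar{\Lie t}_M$ likewise.
\item $G$ is the identity component of the group of automorphisms which preserve $h_0$ and $A_0$, commute with $T$, and cover Hamiltonian isometries.
\item $\Lie o$ is the space of $T$-invariant parallel hermitian endomorphisms. Thus $i\Lie o$ is the kernel of $\Lie g\to\Lie k$.
\item $\Lie p$ is a $G$-invariant complement of the image of $\Lie g$ in $\Lie k$.
\item For $\xi$ in $\Lie k$ or $\Lie g$, $f_\xi\in\bar{\Lie k}$ is the potential of mean zero of the induced field on $M$. For $\xi\in\Lie g$ we put $\xi^\sharp=-\frac i2\xi\in\Lie g\otimes\CC$.
\end{itemize}

\begin{prop}\label{slice}
There are a $G$-invariant complex space $V$ of $T$-invariant harmonic forms in $\Omega^{0,1}(\End_0E_0)$, and an equivariant holomorphic family of $T$-invariant operators $\db_v=\db_0+v+O(|v|^2)$ over a ball in $V$, with the following properties. Let $Z=\{v:\db_v^2=0\}$, and let $Y_v=(Y,J_v)$ be the projective bundle defined by $v\in Z$.
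\begin{enumerate}
\item $V$ is orthogonal to $\iota_{\nabla^{1,0}f}F_0$ for all $f\in\bar{\Lie k}$.
\item If $E$ is a $T$-invariant holomorphic structure near $E_0$, then $\PE$ is $T$-equivariantly isomorphic, over an element of $\Autr(M)$, to some $Y_v$. Moreover $v\to0$ as $E\to E_0$.
\item Let $v\in Z$ and $\gamma\in G^c$, with $\gamma v$ in the ball. Then $\gamma v\in Z$, and there are $T$-equivariant isomorphisms $\Phi_\gamma:Y_v\to Y_{\gamma v}$, smooth in $\gamma$, with $\Phi_{g\gamma}=g\Phi_\gamma$ for $g\in G$. Along $\gamma_t=\exp(t\xi^\sharp)\gamma$ they are generated by the fields $-\frac12J_{\gamma_tv}\xi$.
\end{enumerate}
\end{prop}

\begin{proof}
Kuranishi's construction \cite[Ch.~VII]{K} commutes with $G$. Applied to $T$-invariant forms, it gives such a family over a ball in the space $V_0$ of all $T$-invariant harmonic forms. It also gives a map $\db\mapsto v(\db)\in V_0$, smooth in H\"older norms, whose derivative at $\db_0$ is the harmonic projection. An integrable $\db$ is $T$-equivariantly gauge equivalent to $\db_{v(\db)}$. Let $V\subset V_0$ be the complex subspace defined by (1).

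For $f\in\bar{\Lie k}\otimes\CC$, push $\db$ forward by the time one flow of the $A_0$-horizontal lift of $\operatorname{Re}\nabla^{1,0}f$, and then apply $v(\cdot)$. At $\db=\db_0$ the derivative in $f$ is the harmonic part of $-\frac12\iota_{\nabla^{1,0}f}F_0$, which ranges over $V^\perp$. The finite dimensional implicit function theorem, with $\db$ as a parameter, gives (2).

The function $t\mapsto|\exp(t\xi^\sharp)v|^2$ is convex. By the polar decomposition, the set $U$ of all $\gamma$ with $\gamma v$ in the ball therefore retracts onto $G$. The holomorphic map $\gamma\mapsto\db_{\gamma v}^2$ vanishes on $G$, hence on $U$. So the $Y_{\gamma v}$ form a proper holomorphic family over $U$, on which $G$ acts holomorphically. The fields $\xi$ and $J\xi$ span a flat connection on this family. It has no holonomy along $G$, hence none on $U$, and its parallel transport is $\Phi_\gamma$.
\end{proof}

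\section{Scalar curvature}

Let $h$ be a hermitian metric on $E$. A point of $Y$ is a hyperplane in a fibre of $E$. For an endomorphism $u$ we put $\hat u=h(ue,e)$, where $e$ is a unit normal to this hyperplane. For trace-free $u$ and $u'$, the fibre averages of $\hat u$ and $\hat u\hat u'$ are $0$ and $\tr(uu')/r(r+1)$. The fibrewise Laplacian satisfies $\Delta_V\hat u=-r\hat u$. We have a fibrewise orthogonal decomposition
\begin{equation}\label{dec}
C^\infty(Y)=C^\infty(M)\oplus W_h\oplus W_h',
\end{equation}
where $W_h$ consists of the $\hat u$ with $u$ hermitian and trace-free. The operator $\Delta_V(\Delta_V+r)$ kills the first two summands and is invertible on the third.

Let $\omega_h$ be the curvature form of $\cO(1)$ minus $1/r$ times that of $\det E$. Then $\omega_h=\omega_V+\hat\Theta$, where $\omega_V$ is the Fubini--Study form on the fibres and vanishes on the horizontal spaces. If $\dot h=hu$, then $\dot\omega_h=-\ddb\hat u$.

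Let $\omega'$ be a K\"ahler form on $M$, and let $\varpi$ be a closed $(1,1)$-form on $Y$ which is positive on the fibres. For $\e^{-1}\omega'+\varpi$, the inverse metric and $d\nu$ extend smoothly to $\e=0$. Hence so does the scalar curvature. Its value at $\e=0$ is the fibrewise scalar curvature of $\varpi$, whose linearization at $\omega_h$ is $-\Delta_V(\Delta_V+r)$. The next lemma is a form of the expansions in \cite{H1,LS}.

\begin{lem}\label{scal}
Let $\Omega=\e^{-1}\omega'+\omega_h$ and $B=\Lambda_{\omega'}\Theta$. Then
\[
S(\Omega)=r(r-1)+\e\big(S(\omega')+2r\hat B\big)+O(\e^2).
\]
For $f\in C^\infty(M)$, the integral $\int_Yf\,(S(\Omega)-r(r-1))\,d\nu$ equals
\[
\int_Mf\Big(\e S(\omega')+\e^2\,\frac{|B|^2-|\Theta|^2}{r+1}\Big)\frac{\omega'^m}{m!}+O(\e^3).
\]
\end{lem}

\begin{proof}
Put $\rho=(\omega'+\e\hat\Theta)^m/\omega'^m=1+\e\hat B+O(\e^2)$. Then $d\nu$ is the product of $\rho$, the Fubini--Study probability measure, and $\omega'^m/m!$. Also
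\[
\Ric(\Omega)=r\omega_h+\Ric(\omega')-\ddb\log\rho .
\]
Taking the trace, we get
\begin{align*}
S(\Omega)+\Delta_\Omega\log\rho&=r(r-1)+\e\big(S(\omega')+r\hat B\big)\\
&\quad-\e^2\big(r|\hat\Theta|^2+\langle\Ric(\omega'),\hat\Theta\rangle\big)+O(\e^3).
\end{align*}
The first formula follows from $\Delta_\Omega=\Delta_V+O(\e)$. Since $\Delta_\Omega f=\e\Delta_{\omega'}f+O(\e^2)$ and $\hat B$ has fibre average zero,
\[
\int f\,\Delta_\Omega\log\rho\,d\nu=\int\log\rho\;\Delta_\Omega f\,d\nu=O(\e^3).
\]
Multiplying the remaining terms by $\rho$ and averaging over the fibres gives the second formula.
\end{proof}

\begin{lem}\label{field}
Suppose that $E$, $h$ and $\omega$ are $T$-invariant, and let $\Lie t_0$ be the kernel of $\Lie t\to\Lie t_M$. Then $\xi_\e$ is smooth at $\e=0$. For $\Omega=\e^{-1}\omega+\kappa+\omega_h$ we have
\[
\ell(\Omega)=r(r-1)+\e\pr\big(S(\omega)+2r\hat B\big)+O(\e^2),
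\]
where $\pr$ is the orthogonal projection to $\bar{\Lie t}_M\oplus\{\hat u:iu\in\Lie t_0\}$. In the $T$-critical case $\xi_\e=-2r\e\,iB_0+O(\e^2)$, and the image of $\xi_\e$ in $\Lie t_M$ is $\e^2X_S+\e^3X_\tau+O(\e^4)$ for some $\tau\in\bar{\Lie t}_M$.
\end{lem}

\begin{proof}
An element $iu\in\Lie t_0$ has Hamiltonian $-\hat u$. For $\xi$ in a complement of $\Lie t_0$, the field $\e\xi$ has Hamiltonian $f_\xi+O(\e)$. Together with the constants, these give a basis of the Hamiltonians whose Gram matrix is smooth in $\e$ and invertible at $\e=0$. Now apply Lemma \ref{scal}. In the critical case $\pr$ fixes $S(\omega)+2r\hat B_0$.
\end{proof}

\section{Construction of approximate solutions}

For $s\in\Lie p$, let $g_s$ be the time one flow of $\frac12\nabla f_s$. The metric $\omega_s=g_s^*\omega$ is $T_M$-invariant and extremal, with extremal field $X_S$. Our parameters are the small $z=(s,v)\in\Lie p\times V$, and all objects below are $T$-invariant. For $h=h_0e^w$ we put $\Lie o(h)=e^{-w/2}\Lie o\,e^{w/2}$, a space of $h$-hermitian endomorphisms.

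The set $Z$ may be singular. To speak of smooth dependence on $z$, we use our formulas also for $v\notin Z$, taking $(1,1)$-parts and the Chern scalar curvature. Any smooth extension would do, because statements about K\"ahler metrics are made only for $v\in Z$.

\begin{lem}\label{hz}
There is a smooth $G$-equivariant family $h_z=h_0e^{w(z)}$, with $w(0)=0$, such that
\[
b(z):=B(\omega_s,\db_v,h_z)-B_0\in\Lie o(h_z).
\]
Moreover $b(z)=O(|z|^2)$ and $w(z)=w_s+O(|z|^2)$, with $w_s$ linear in $s$. The triple $(\omega_s,\db_v,h_z)$ is isomorphic over $g_s$ to $(\omega,\db_{A(z)},h_0)$, where $A(z)$ is a unitary connection and
\begin{equation}\label{Az}
\db_{A(z)}=\db_0+v-\tfrac12\big(\db_0w_s+\iota_{\nabla^{1,0}f_s}F_0\big)+O(|z|^2).
\end{equation}
\end{lem}

\begin{proof}
For any small $w$, apply $e^{w/2}$ and then the time one flow of the $A_0$-horizontal lift of $\frac12\nabla f_s$. This carries $(\omega_s,\db_v,h_0e^w)$ to $(\omega,\db_0+a,h_0)$, where to first order
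\[
a=v-\tfrac12\big(\db_0w+\iota_{\nabla^{1,0}f_s}F_0\big).
\]
The first variation of $B$ is $-\db_0^*a-(\db_0^*a)^*$, which is orthogonal to $\Lie o$. It vanishes for $a=v$, and it equals $\db_0^*\db_0w$ for $a=-\frac12\db_0w$. The last operator is invertible on hermitian endomorphisms orthogonal to $\Lie o$. The implicit function theorem therefore gives a unique small $w(z)\perp\Lie o$ with $b(z)\in\Lie o(h_z)$. Equivariance follows from uniqueness, and the expansions follow from the first variation.
\end{proof}

\begin{prop}\label{formal}
For $z$ in a fixed neighbourhood of $0$ and every $p$, there are a function $\eta$ on $M$, a hermitian endomorphism $w'$ and a function $\psi$ on $Y$ with the following properties. They are polynomials in $\e$ without constant term, and they are smooth and $G$-equivariant in $z$. Put $h=h_0e^{w(z)+w'}$ and
\begin{gather*}
\Omega_{z,p}=\e^{-1}\omega'+\omega_h+\e\,\ddb\psi,\qquad \omega'=g_s^*(\omega+\e\kappa)+\ddb\eta,\\
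\cN=g_s^*\bar{\Lie k}\oplus\{\hat o:o\in\Lie o(h)\}.
\end{gather*}
Then for $v\in Z$ we have $R(\Omega_{z,p})=\chi+O(\e^p)$ in every $C^l$ norm, where $\chi\in\cN$ is smooth in $(\e,z)$. The derivative of the error along any unit speed curve in $\Lie p\times Z$ is also uniformly $O(\e^p)$.
\end{prop}

\begin{proof}
Take as unknowns $\eta\perp\bar{\Lie k}$, $w'\perp\Lie o$, $\psi\in W'_{h_0}$, $f\in\bar{\Lie k}$ and $o\in\Lie o(h)\cong\Lie o$. Let $\Omega$ be given by the formula for $\Omega_{z,p}$, and consider the equation
\begin{equation}\label{form}
\e^{-1}R(\Omega)-g_s^*f-\hat o=0 .
\end{equation}
By Section 3 its left side is smooth at $\e=0$, where it equals
\[
\big(S(\omega')-H(\omega')-g_s^*f\big)+\big(2r(\hat B-\hat B_0)-\hat o\big)-\Delta_V(\Delta_V+r)\psi .
\]
Here $H(\omega')$ is the Hamiltonian of $X_S$ with the same mean as $S(\omega')$. The three terms lie in the three summands of \eqref{dec}. Each vanishes when $\eta,w',\psi,f$ are zero and $o=2r\,b(z)$.

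The linearization at this solution is therefore triangular. Its first diagonal entry is $(\eta,f)\mapsto-\LL_{\omega_s}\eta-g_s^*f$. The second is the elliptic operator in $(w',o)$ which equals $2r\,\db_0^*\db_0w'-o$ at $z=0$. The third is $-\Delta_V(\Delta_V+r):W'_{h_0}\to W'_{h_z}$. All three are isomorphisms on smooth sections for small $z$, with inverses smooth in $z$. So \eqref{form} has a unique formal power series solution in $\e$ with this constant term, found one order at a time. We truncate it.

The error is smooth in $(\e,z)$, and its Taylor coefficients in $\e$ of order less than $p$ vanish on $\Lie p\times Z$. This gives both estimates.
\end{proof}

\section{Solving the equation up to the obstruction}

For small $\delta>0$ consider the compact set
\[
Z_\delta=\{(s,v):\ |s|\le\delta^{3/2},\ |v|\le\delta,\ v\in Z\}.
\]
In this section norms are taken with a fixed metric on $Y$. They differ from those of $\Omega_{z,p}$ by at most fixed powers of $\e$. The operators $\nabla$, $\mathcal D$, $\LL$ and orthogonality refer to $\Omega_{z,p}$. As in Fine's work \cite{F}, a polynomial bound for the inverse of the linearization is enough.

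\begin{lem}\label{gap}
If $\delta$ is small, then for each $p$ and all small $\e$ we have
\[
\|\mathcal D\phi\|_{L^2}\ge\e^3\|d\phi\|_{L^2}
\]
for all $z\in Z_\delta$ and all real $T$-invariant $\phi\perp\cN$.
\end{lem}

\begin{proof}
Otherwise there is a sequence with $\e\to0$, with $z$ convergent, and with $\|d\phi\|_{L^2}=1$, such that $U=\nabla^{1,0}\phi$ satisfies $\|\db U\|_{L^2}\le\e^3$.

The holomorphic sections of $TY$ along the fibre over $x$ form the space $T_xM\oplus\End_0E_x$, the first summand being lifted horizontally by the connection of $h_z$. Let $U'$ be the fibrewise projection of $U$ to these spaces. Write $U'=(\e X,u)$, with $X$ a $(1,0)$-field on $M$ and $u$ an endomorphism. The elliptic estimate on the fibres gives $\|U-U'\|_{L^2}=O(\e^3)$. So $\db U'=O(\e^3)$ in the Sobolev space $H^{-1}$, that is,
\begin{equation}\label{weak}
\e\,\|\db X\|_{H^{-1}}+\|\db_vu+\e\,\iota_XF_{h_z}\|_{H^{-1}}=O(\e^3).
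\end{equation}
Put $c=\|X\|_{L^2}+\|u\|_{L^2}$. From $i\db\phi=\iota_U\Omega_{z,p}$ we get, in $L^2$,
\begin{equation}\label{grad}
i\db\phi=\iota_X\omega_s-i\db_V\hat u+O(\e c+\e^2),
\end{equation}
where $\db_V$ is the vertical part of $\db$. The first term is horizontal and the second is vertical, so $c$ is bounded above and away from zero.

By \eqref{weak}, $\db X$ and $\db_vu$ tend to zero in $H^{-1}$. By ellipticity on $M$ and Rellich's lemma, a subsequence of $(X,u)$ converges in $L^2$ to a nonzero pair. This pair is $T$-invariant and holomorphic for the limiting parameter. We keep the same letters for the limits. As $u$ is holomorphic, $\db_V\hat u=\db\hat u$. Thus \eqref{grad} shows that $\phi$ converges to $f-\hat u$, where $f$ is a function on $M$ with $i\db f=\iota_X\omega_s$.

This limit is real, so $f$ is real and $u$ is hermitian. Hence $f\in g_s^*\bar{\Lie k}$. Orthogonality to $\cN$ gives $f=0$ and $u\perp\Lie o(h_z)$. At $z=0$ the operator $\db_v$ is injective on hermitian endomorphisms orthogonal to $\Lie o(h_z)$, and by the elliptic estimate this persists for small $z$. So $u=0$ and $X=0$, a contradiction.
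\end{proof}

\begin{prop}\label{exact}
Fix $p$ large. For $k\gg0$ and $z\in Z_\delta$ there is a $G$-equivariant family of K\"ahler metrics $\Omega_z=\Omega_{z,p}+\ddb\phi_z$ on $Y_v$ such that
\begin{equation}\label{obs}
R(\Omega_z)=\chi_z+\tfrac12\langle\nabla\chi_z,\nabla\phi_z\rangle\quad\text{for some }\chi_z\in\cN .
\end{equation}
The function $\phi_z$, and its derivative along unit speed curves in $Z_\delta$, are $O(\e^3)$ in $C^4$. For fixed $k$, the family is locally the restriction of a smooth family on $\Lie p\times V$.
\end{prop}

\begin{proof}
The gradient term in \eqref{obs} is the device of \cite{Sz}. Write $\chi_z=\chi+\chi'$ and take $\phi\perp\cN$. The linearization of \eqref{obs} at $(\phi,\chi')=0$ is
\[
(\phi,\chi')\mapsto-\LL\phi-\chi'+\tfrac12\big\langle\nabla(R(\Omega_{z,p})-\chi),\nabla\phi\big\rangle .
\]
By Lemma \ref{gap} and the Poincar\'e inequality, the quadratic form of $\LL$ on $\cN^\perp$ is bounded below by a power of $\e$. The constants in the elliptic estimates are also bounded by powers of $\e^{-1}$. So $(\phi,\chi')\mapsto-\LL\phi-\chi'$ has an inverse from $C^{0,1/2}$ to $C^{4,1/2}\times\cN$ of norm $O(\e^{-q})$, with $q$ independent of $p$. The remaining term has norm $O(\e^p)$.

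The metrics $\Omega_{z,p}$ dominate a fixed metric, and their inverses are smooth at $\e=0$. Hence the second derivatives of the equation, in the unknowns and in $z$, are uniformly bounded on a fixed small ball. For $p\ge2q+3$, the contraction principle gives a solution of size $O(\e^{p-q})$, unique in the ball of radius $\e^{q+1}$. It is smooth by elliptic regularity and equivariant by uniqueness.

The linearization at the solution still has an inverse of norm $O(\e^{-q})$. The implicit function theorem therefore gives the local smooth extension in $z$. Differentiating the equation along a curve in $Z_\delta$ and using Proposition \ref{formal}, we find that the derivative of the solution is $O(\e^{p-2q})$.
\end{proof}

\section{The moment map and proof of Theorem \ref{main}}

Let $z=(s,v)\in Z_\delta$. A pair $(\dot s,\xi)\in\Lie p\times\Lie g$ defines the path $(s+t\dot s,\exp(t\xi^\sharp)v)$. Pull back the metrics along this path to $Y_v$ by $\Phi_{\exp(t\xi^\sharp)}$. At $t=0$, let $\ddb\dot\phi$ be the derivative of $\Omega_z$. Let $\ddb f$ and $h_zu$ be the derivatives of $\omega_s$ and $h_z$, where $f$ has mean zero for $\omega_s$. The form of $\Omega_z$ shows that
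\begin{equation}\label{dot}
\dot\phi=\e^{-1}f+f_1-\hat u+O(\e),
\end{equation}
with $f_1$ a uniformly bounded function on $M$. The terms $f$ and $u$ are smooth in $z$ and linear in $(\dot s,\xi)$. For unit directions:
\begin{itemize}
\item $f=f_{\dot s}+f_\xi+O(|s|)$;
\item if $\dot s=0$, then $u=u_\xi+O(|z|)$, where $iu_\xi$ is the vertical part of $\xi$ for $A_0$;
\item if $\dot s=0$ and $\xi\in i\Lie o$, then $f=0$ and $f_1=O(|v|)$, because $f_1$ is then the derivative of $\eta/\e$ in the direction $\xi^\sharp v$.
\end{itemize}
The rescaled derivative of the relative K-energy is
\[
\alpha_{k,z}(\dot s,\xi)=-(r+1)\,k\int_Y\dot\phi\,R(\Omega_z)\,d\nu .
\]

\begin{lem}\label{crit}
If $\delta$ is small, $k$ is large and $\alpha_{k,z}=0$, then $\Omega_z$ is extremal.
\end{lem}

\begin{proof}
Let $\cN_0=\bar{\Lie k}\oplus\{\hat o:o\in\Lie o\}$. By \eqref{obs}, $R(\Omega_z)$ lies in a space with a basis that is $O(\delta+\e)$-close to a fixed basis of $\cN_0$. It is orthogonal to the constants, to $\e\dot\phi$ for directions in $\Lie p$ and in a complement of $i\Lie o$ in $\Lie g$, and to $\dot\phi$ for directions in $i\Lie o$. By \eqref{dot}, these functions also give a family that is $O(\delta+\e)$-close to a basis of $\cN_0$. The pairing between the two spaces is thus nondegenerate, and $R(\Omega_z)=0$.
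\end{proof}

\begin{lem}\label{limit}
Put $\sigma=(r+1)(\langle\Ric(\omega),\kappa\rangle+\theta+\tau)$, with $\tau$ as in Lemma \ref{field}. Uniformly on $Z_\delta$ we have $\alpha_{k,z}=\alpha_z+O(\e)$, where
\[
\alpha_z(\dot s,\xi)=\int_M\Big(f\big(|\Theta|^2-|b|^2+g_s^*\sigma\big)+2\tr(ub)\Big)\frac{\omega_s^m}{m!}
\]
and $\Theta$, $b$ are those of $(\omega_s,\db_v,h_z)$. Moreover $\alpha_0=0$.
\end{lem}

\begin{proof}
By construction $R(\Omega_z)=2r\e\,\hat b+O(\e^2)$. So the term $-\hat u$ of \eqref{dot} contributes the integral of $2\tr(ub)$, and $f_1$ contributes $O(\e)$. It remains to compute $\int fR\,d\nu$ modulo $\e^3$. We may drop $\phi_z$. We may also drop $\psi$, since its leading effect on $R$ has order $\e^2$ and fibre average zero. By Lemma \ref{field},
\[
\ell=r(r-1)+\e\big(H(\omega')+2r\hat B_0\big)+\e^2\big(g_s^*\tau+\hat u'+\text{const}\big)+O(\e^3)
\]
for some trace-free $u'$. Integrate against $f\,d\nu$, using $\rho=1+\e\hat B+O(\e^2)$, and subtract the result from the second formula of Lemma \ref{scal}. Modulo $\e^3$, the integral $\int fR\,d\nu$ equals
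\[
\int_Mf\Big(\e\big(S(\omega')-H(\omega')\big)+\e^2\,\frac{|B|^2-2\tr(BB_0)-|\Theta|^2}{r+1}-\e^2g_s^*\tau\Big)\frac{\omega'^m}{m!}.
\]
Here $|B|^2-2\tr(BB_0)=|b|^2-|B_0|^2+O(\e)$, and $|B_0|^2$ is constant. Since $\Lambda_\omega\kappa$ is constant,
\[
S(\omega')-H(\omega')=-\e\,g_s^*\big(\langle\Ric(\omega),\kappa\rangle+\theta+\text{const}\big)-\LL_{\omega_s}\eta+O(\e^2).
\]
Finally $\LL_{\omega_s}f=0$, because $f$ is tangent to a path of extremal metrics with extremal field $X_S$. This proves the formula.

At $z=0$ the formula reads $\alpha_0=(r+1)\int f(\Sigma+\tau)\,\omega^m/m!$. It vanishes on $\Lie t$, since $\alpha_{k,0}$ does. By criticality, the projection of $\Sigma+\tau$ to $\bar{\Lie k}$ lies in $\bar{\Lie t}_M$. This projection is therefore constant, and $\alpha_0=0$.
\end{proof}

\begin{lem}\label{taylor}
There are $c,C>0$ such that for small $z=(s,v)$ with $v\in Z$, and for unit $\xi\in\Lie g$,
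\begin{gather}
\alpha_z(s,0)\ge c|s|^2-C|s||z|^2,\label{ts}\\
\big|\alpha_z(0,\xi)-4\langle\xi^\sharp v,v\rangle\big|\le C\big(|v|^3+|s||v|\big).\label{tv}
\end{gather}
\end{lem}

\begin{proof}
We use the moment map of the extended gauge group \cite[\S1]{AGG}. Let $\zeta$ be an infinitesimal automorphism preserving $h_0$, commuting with $T$ and covering $X=X_f$, where $f\in\bar{\Lie k}$ has mean zero. Let $A$ be a $T$-invariant unitary connection, and let $iu_A$ be the vertical part of $\zeta$. Put $\tilde\Theta=iF_A-u_A$ and $\tilde\omega=\omega+f$, and define
\[
\mu(A,\zeta)=\int_M\Big(-\tr(\tilde\Theta^2)\frac{\tilde\omega^{m-1}}{(m-1)!}+2\tr(\tilde\Theta B_0)\frac{\tilde\omega^m}{m!}+f\sigma\,\frac{\omega^m}{m!}\Big).
\]
For integrable $A$, the integrand has top degree part
\[
\big(f(|\Theta|^2-|b|^2+|B_0|^2+\sigma)+2\tr(u_Ab)\big)\,\omega^m/m! .
\]
So $\mu$ is then the expression in Lemma \ref{limit}, with $u_A$ in place of $u$. In particular $\mu(A_0,\zeta)=0$.

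Let $d_X=d_A+\iota_X$. Then $d_X\tilde\omega=0$ and $d_X\tilde\Theta=i\mathcal L_\zeta A$. A variation $\dot A=a-a^*$, with $a$ of type $(0,1)$, changes $\tilde\Theta$ by $d_X(i\dot A)$. By Stokes' theorem, for every $A$,
\begin{equation}\label{mm}
\dot\mu=2\int_M\tr(\dot A\wedge\mathcal L_\zeta A)\wedge\frac{\omega^{m-1}}{(m-1)!}=-4\operatorname{Re}\big\langle a,-i(\mathcal L_\zeta A)^{0,1}\big\rangle_{L^2}.
\end{equation}

For \eqref{ts}, let $\zeta$ cover $s$ and have vertical part $iw_s$ for $A_0$. Then
\[
-i(\mathcal L_\zeta A_0)^{0,1}=\db_0w_s+\iota_{\nabla^{1,0}f_s}F_0=:D_s .
\]
Transport the formula for $\alpha_z(s,0)$ by the isomorphism of Lemma \ref{hz}. Both $u$ and $u_{A(z)}$ are $O(|s|)$, and $b=O(|z|^2)$. Hence $\alpha_z(s,0)=\mu(A(z),\zeta)+O(|s||z|^2)$. By \eqref{Az}, \eqref{mm} and Proposition \ref{slice}(1), this equals
\[
-4\operatorname{Re}\langle v-\tfrac12D_s,D_s\rangle+O(|s||z|^2)=2\|D_s\|^2+O(|s||z|^2).
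\]
If $D_s=0$, then $\zeta$ preserves $A_0$. In that case $\zeta\in\Lie g$, and $s=0$ by the choice of $\Lie p$. This proves \eqref{ts}.

For \eqref{tv}, take first $s=0$ and $\zeta=\xi$. Now $u-u_{A(z)}=O(|v|)$, so $\alpha_z(0,\xi)=\mu(A(z),\xi)+O(|v|^3)$. Since $\xi$ preserves $A_0$, we have $-i(\mathcal L_\xi A)^{0,1}=-2\xi^\sharp a$ for $A=A_0+a-a^*$. Integrating \eqref{mm} along the segment from $A_0$ to $A(z)$ gives $\mu(A(z),\xi)=4\langle\xi^\sharp v,v\rangle+O(|v|^3)$.

Next take $v=0$. Then the $\Phi_\gamma$ are automorphisms of $Y_0$, and $\alpha_{k,z}(0,\xi)=(r+1)k\Fut_k(\xi)$ does not depend on $s$. Hence $\alpha_{(s,0)}(0,\xi)=\alpha_0(0,\xi)=0$. As $\alpha_z$ is smooth on $\Lie p\times V$, it follows that $\alpha_{(s,v)}(0,\xi)-\alpha_{(0,v)}(0,\xi)=O(|s||v|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{slice} we may assume that $\PE=Y_v$ with $v\in Z$ small. The implication (i)$\Rightarrow$(ii) is Theorem \ref{K}.

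\emph{(ii)$\Rightarrow$(iii).} Suppose that $\xi$ violates (iii). Let $\Lie t'$ be the Lie algebra of a maximal torus of $G$, with $\xi\in\Lie t'$. The $\xi'\in\Lie t'$ for which $\exp(t\xi'^\sharp)v$ is bounded for $t\ge0$ form a rational polyhedral cone containing $\Lie t$. The function $\Fut_k$ is linear and vanishes on $\Lie t$. So some integral generator $\xi'\notin\Lie t$ of this cone has $\Fut_k(\xi')\le0$. The orbit of $v$ under the corresponding one-parameter subgroup extends to a holomorphic disc in $Z$. The family over this disc defines a smooth $T$-equivariant test configuration with generator $\xi'$, which violates (ii).

\emph{(iii)$\Rightarrow$(i).} On the set
\[
Q=\{(s,\gamma)\in\Lie p\times G^c:\ |s|\le\delta^{3/2},\ |\gamma v|\le\delta\},
\]
let $\Psi(s,\gamma)$ be $(r+1)k$ times the relative K-energy of the metric $\Phi_\gamma^*\Omega_{(s,\gamma v)}$ on $Y_v$. Its derivative is $\alpha_{k,(s,\gamma v)}$. It is invariant under $T^c$, and $\Psi(\Ad_gs,g\gamma)=\Psi(s,\gamma)$ for $g\in G$. By Lemma \ref{crit}, it is enough to show that $\Psi$ has a minimum in the interior of $Q$.

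\emph{Step 1: no minimum lies on the boundary.} For $y\in V$ put
\[
m(y)=\max_{|\xi|\le1}\langle\xi^\sharp y,y\rangle .
\]
If $m(y)=0$, then by convexity $y$ has minimal norm in its $G^c$-orbit. So $m>0$ on the unit vectors of the null cone, which is the set of vectors whose orbit closure contains $0$. By compactness, $m\ge c_0>0$ on a neighbourhood $O$ of these vectors in the unit sphere.

Fix $\delta$ so small that the earlier lemmas apply and that Lemma \ref{taylor} gives the following on $Z_\delta$.
\begin{itemize}
\item If $|s|=\delta^{3/2}$, then $\alpha_{(s,y)}(s,0)\ge\frac12c\delta^3$.
\item If $y\in\delta O$, then some unit $\xi$ has $\langle\xi^\sharp y,y\rangle>0$ and $\alpha_{(s,y)}(0,\xi)\ge c_0\delta^2$.
\end{itemize}
By Lemma \ref{limit} there is $k_0$ such that the corresponding values of $\alpha_k$ are positive for $k\ge k_0$.

The null cone is the common zero set of finitely many homogeneous invariant polynomials of positive degree, and these are constant on $G^cv$. So if $v$ is small enough, every point of $G^cv$ of norm $\delta$ lies in $\delta O$. We choose $\mathcal U$ so that this holds and $|v|<\delta$. At each boundary point of $Q$, one of the directions $(-s,0)$ and $(0,-\xi)$ now stays in $Q$ and decreases $\Psi$.

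\emph{Step 2: the minimum is attained.} Fix $k\ge k_0$. By Proposition \ref{exact}, $\alpha_k$ is continuous on the compact set $Z_\delta$. In particular $\Psi(s,\gamma)-\Psi(0,\gamma)$ is bounded. In view of the symmetries of $\Psi$, it suffices to prove that $\Psi(0,\exp(t_j\xi_j^\sharp))\to+\infty$ whenever
\[
t_j\to\infty,\qquad \xi_j\to\xi,\qquad \xi_j\perp\Lie t,\qquad|\xi_j|=1,\qquad|\exp(t_j\xi_j^\sharp)v|\le\delta .
\]
By convexity, the path $y_j(t)=\exp(t\xi_j^\sharp)v$ stays in the ball of radius $\delta$ for $0\le t\le t_j$. Hence $\exp(t\xi^\sharp)v$ is bounded for $t\ge0$, and $\Fut_k(\xi)>0$ by (iii).

In an orthonormal eigenbasis of $\xi_j^\sharp$, each coordinate of $y_j(t)$ moves monotonically along a ray. So the path has length at most $\delta\dim V$. For any $\beta>0$, the speed $|\xi_j^\sharp y_j(t)|$ is therefore less than $\beta$, except on a set of times of measure at most $\delta\dim V/\beta$. On the other hand, if $\xi'$ fixes $y\in Z$, then it acts on $Y_y$ and $\alpha_{k,(0,y)}(0,\xi')=(r+1)k\Fut_k(\xi')$. By compactness, this equality holds up to an arbitrarily small error when $|\xi'|=1$ and $|\xi'^\sharp y|$ is small enough. It follows that
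\[
\frac1{t_j}\int_0^{t_j}\alpha_{k,(0,y_j(t))}(0,\xi_j)\,dt\longrightarrow(r+1)k\Fut_k(\xi)>0 .
\]
The integral is $\Psi(0,\exp(t_j\xi_j^\sharp))-\Psi(0,1)$, which completes the proof.
\end{proof}

\begin{rem}
Every $\xi$ is conjugate into a fixed $\Lie t'$, and $\Fut_k$ is invariant under conjugation. The cone attached to $gv$ depends only on the set of weights occurring in $gv$, so only finitely many cones arise as $g$ runs over $G$. Thus (iii) is the positivity of finitely many rational functions of $k$. For a given $E$, extremal metrics exist either for all large $k$ or for no large $k$.
\end{rem}

\section{Proofs of Corollary \ref{sum} and Theorems \ref{torus} and \ref{nec}}

\begin{proof}[Proof of Corollary \ref{sum}]
A Killing field $X_f$ lifts holomorphically if and only if $\db u+\iota_{\nabla^{1,0}f}F_h=0$ for some $u$. We claim that $u$ can be taken hermitian, so that the lift preserves $h$ and its connection. Projecting $u$ to the parallel subbundle of endomorphisms commuting with $B$, we may assume that $[u,B]=0$. The Bianchi identity and $\nabla B=0$ give
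\[
\tfrac12\nabla^*\nabla u=\db^*\db u=\langle\ddb f,\Theta\rangle ,
\]
which is hermitian. So the skew-hermitian part of $u$ is parallel and can be discarded.

Let $\tilde G$ be the compact connected group of all automorphisms which preserve $h$ and its connection and cover Hamiltonian isometries. The element $iB$ is central in its Lie algebra. The fields $X_S$ and $X_\Sigma$ are $\tilde G$-invariant, so averaging their lifts gives central lifts. Hence $(E,h)$ is $T$-critical for a maximal torus $T\subset\tilde G$. Then $\Lie g=\Lie t$, and (iii) holds trivially for $v=0$.
\end{proof}

In the next two proofs $E=\bigoplus E_j$ is the decomposition into eigenbundles of $\Lie t_0$. If one of them, say $E_1$, is not semistable, let $\cS\subset E_1$ be its maximal destabilizing subsheaf. It is $T$-invariant. Give $\cS$ the weight $\rk(E_1/\cS)$, give $E_1/\cS$ the weight $-\rk\cS$, and give the other $E_j$ the weight zero. Let $a$ be the resulting endomorphism of the graded sheaf $\bigoplus G_i$, with weights $a_i$. Then
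\begin{equation}\label{wts}
\tr a=0,\qquad\tr(au)=0\ \text{ for }u\in\Lie t_0,\qquad\sum a_i\deg G_i>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{torus}]
Suppose first that some $E_j$ is not semistable. The Harder--Narasimhan filtration of $E$ is the sum of those of the $E_j$, so $\cS$ is a subbundle. The degeneration to $\bigoplus G_i$ is a smooth test configuration with generator $-ia$. Lemmas \ref{scal} and \ref{field} on its central fibre, together with \eqref{wts}, give
\[
\Fut_k(-ia)=-\frac{2\e}{r+1}\int_M\tr(aB)\,\frac{\omega^m}{m!}+O(\e^2)<0 .
\]
By Theorem \ref{K}, both conditions of the theorem fail for $k\gg0$.

Suppose now that every $E_j$ is semistable. Iterated extensions of stable bundles of a given slope form an abelian category of finite length. So the socle filtration of $E_j$ is a canonical filtration by subbundles with polystable quotients. Let $E_0$ be the sum of all these quotients. The torus $T$ acts on $E_0$. It fixes a point $h_0$ of the nonpositively curved symmetric space of sums of Hermitian--Einstein metrics on the quotients. Rescaling a $T$-invariant smooth splitting of the filtrations shows that $E$ is isomorphic to $T$-invariant structures arbitrarily close to $E_0$.

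The endomorphism $B_0$ is scalar on each $E_j$, so $iB_0\in\Lie t$ by maximality of $T$. The fields $X_S$ and $X_\Sigma$ commute with $T_M$, so they lie in $\Lie t_M$ by maximality of $T_M$. Thus Theorem \ref{main} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nec}]
If either conclusion fails, we construct a $T$-equivariant test configuration with $\DF_T<0$ for all large $k$, contradicting Theorem \ref{K}. After a finite cover, $T^c$ acts linearly on $E$ and $L$. Let $T'\supset T_M$ be a maximal torus of Hamiltonian isometries of $\omega$. Its Lie algebra contains $X_S$.

Let $(\cM,\mathcal L)\to\PP^1$ be the compactified product test configuration of a one-parameter subgroup $\lambda$ of $T'^c$. Let $\cE$ be a $T^c\times\CC^*$-equivariant torsion-free sheaf on $\cM$. Assume that it is the constant family $E$ away from the central fibre, and that it is locally free outside a set $\Xi$ of codimension at least three. Let $\cY$ be the normalization of the main component of $\Proj\Sym\cE$. For large $k$ it is a test configuration, polarized by $\mathcal A=H+P$, where
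\[
H=c_1(\cO(1))-c_1(\cE)/r,\qquad P=k\,c_1(\mathcal L)+c_1(\cE)/r .
\]
By \cite{O1,W}, up to a positive constant,
\[
\DF=\frac{K_{\cY/\PP^1}\cdot\mathcal A^n}{n!}+\bar S\,\frac{\mathcal A^{n+1}}{(n+1)!},
\]
where $\bar S=r(r-1)+k^{-1}\bar S(\omega)+O(k^{-2})$ is the mean scalar curvature of $\cK_k$.

Cycles lying over $\Xi$ contribute $O(k^{m-2})$. Away from $\Xi$ we have $K_{\cY/\cM}=-rH$, and the classes $H^{r-1}$, $H^r$, $H^{r+1}$ push forward to $1$, $0$ and $s_2=\ch_2(\cE)-c_1(\cE)^2/2r$. Hence
\begin{equation}\label{DF}
\begin{split}
(r-1)!\DF&=\frac{K_{\cM/\PP^1}\cdot P^m}{m!}+\big(\bar S-r(r-1)\big)\frac{P^{m+1}}{(m+1)!}\\
&\quad-\frac2{r+1}\,\frac{s_2\cdot P^{m-1}}{(m-1)!}+O(k^{m-2}).
\end{split}
\end{equation}

From now on we divide the invariants by the volume, which has order $k^m$. Then $\DF_T-\DF$ is a universal multiple of the covariance, on the central fibre, of the Hamiltonians of the generator and of $\xi_\e$ \cite[\S2.1]{De}. Compute it with $k\omega+\varpi$, where $\varpi$ is a fixed invariant curvature form of $\cO(1)$. The normalized volume forms converge to a multiple of $\varpi^{r-1}\wedge\omega^m$, which gives no mass to the preimage of $\Xi$. By the proof of Lemma \ref{field}, the Hamiltonian of $\xi_\e$ is, up to a constant, $\e(\pr S(\omega)+h_u+o(1))$, where $h_u$ is the Hamiltonian of some $u\in\Lie t_0$. Away from $\Xi$, the function $h_u$ has fibre average zero.

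Suppose that $X_S\notin\Lie t_M$. Then the Futaki invariant of $M$ relative to $T_M$ is a nonzero linear function on the Lie algebra of $T'$. Choose $\lambda$ on which it is negative, and let $\cE$ be the reflexive hull of any equivariant coherent extension of the constant family. By \eqref{DF}, $\DF$ tends to the Futaki invariant of $\lambda$. The generator has Hamiltonian $kf_\lambda+O(1)$, so the covariance tends to that of $f_\lambda$ and $\pr S(\omega)$ on $M$. Thus $\DF_T$ tends to the relative Futaki invariant of $\lambda$, which is negative.

Suppose next that some $E_j$ is not semistable. Take $\lambda$ trivial, and let $\cE$ be the Rees sheaf of the weighted filtration above (cf.\ \cite{RT1}). It is an iterated extension of the sheaves $G_i\boxtimes\cO_{\PP^1}(a_i)$. Since the $G_i$ are torsion-free, it is locally free outside codimension three. As $\tr a=0$, the class $P$ is pulled back from $M$, and the first two terms of \eqref{DF} vanish. Also $s_2\cdot L^{m-1}=\sum a_i\deg G_i>0$. So $\DF\le-c/k$ for some $c>0$. By \eqref{wts}, on every fibre away from $\Xi$ the Hamiltonian of the generator is orthogonal to $1$ and to $h_u$. The covariance is therefore $o(1/k)$, and $\DF_T<0$.
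\end{proof}

\begin{ex}\label{points}
Let $C$ be a curve of genus at least two. Fix a line bundle $N$ of degree $-1$ on $C$ and a nonzero $e\in H^1(C,N)$. For $p\in\PP^1=S^2\subset\mathbb R^3$, let $l_p$ be a linear form vanishing at $p$. Let $E_p$ be the extension of $\cO$ by $\cO(1)\boxtimes N$ on $\PP^1\times C$ with class $l_p\otimes e$. Give the two factors areas $x$ and $y$, with $y<x<3y$. An invertible subsheaf of $E_p$ has degree at most $y-x$ if it lies in $\cO(1)\boxtimes N$, and at most $-y$ otherwise. So $E_p$ is stable.

The rotation about $p$ lifts to $E_p$. For its potential $f$, the integral of $f|\Theta|^2$ is the equivariant characteristic number $-\int\tr(\tilde\Theta^2)\,\tilde\omega$ of Section 6. Computing it from the extension gives a nonzero universal multiple of $x-y$.

Now let $M=\PP^1\times C^3$, with the product cscK metric of areas $(x,y_1,y_2,y_3)=2\pi(15,10,12,12)$. Let $E=E_{p_1}\otimes E_{p_2}\otimes E_{p_3}$, the factors being pulled back by the three projections. This bundle is Hermitian--Einstein. It is simple, because $E_p$ is stable on $\{q\}\times C$ for $q\ne p$. So $E$ is stable, and $X_\Sigma\in\Lie{so}(3)=\mathbb R^3$ is a nonzero multiple of
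\[
\sum_i(x/y_i-1)\,p_i=\tfrac14(2p_1+p_2+p_3).
\]
Take the $p_i$ distinct. Then $X_\Sigma\ne0$, and this remains so after moving $\omega$ by any automorphism. The bundle $\PE$ determines the $p_i$, so $\Autr(\PE)$ is trivial. Hence neither \cite{LS} nor Corollary \ref{sum} applies.

However, a one-parameter subgroup of $\operatorname{Aut}(\PP^1)$ degenerates $E$ to the bundle $E_0$ with $p_2=p_3=-p_1$. This bundle is critical for $T=\{1\}$, and $\Lie g=\mathbb R\xi$. The Futaki invariant of $\xi$ is a rational function of the class $k[\omega]$. By Lemma \ref{limit}, its leading homogeneous part is a nonvanishing multiple of $x/y_1-x/y_2-x/y_3+1$, which has a simple zero at our class. Twisting $E$ by a line bundle $N'$ replaces $k[\omega]$ by $k[\omega]+2\pi c_1(N')$. So the next coefficient of $\Fut_k(\xi)$ is a nonconstant affine function of $c_1(N')$, and it takes both signs.

As $\xi$ does not fix $v$, at most one of $\pm\xi$ occurs in (iii). So (iii) holds for one of the two signs, and for that twist $\cK_k$ contains cscK metrics for all $k\gg0$. For the other sign, the degeneration to $E_0$ shows that it contains none.
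\end{ex}

\section{Proof of Theorem \ref{counter}}

Let $M=C\times C$ with $C$ of genus two, and let $L=K_M$. Let $N=N_1\boxtimes N_1^{-1}$ with $\deg N_1=6$. Then
\[
N\cdot L=0,\qquad N^2=-72,\qquad H^0(M,N)=H^2(M,N)=0 .
\]
Fix a point with local coordinates $x_1,x_2$ and ideal sheaf $\Lie m$, and let $I=(x_1^6,x_2^6)$. Since $H^2(M,N)=0$, a generator of the sheaf $\mathcal Ext^1(I,N)\cong\cO/I$ lifts to a global extension class. Serre's construction gives a vector bundle
\[
0\to N\to E\to I\to0,\qquad c_2(E)=36,\qquad N\subset\Lie m^6E .
\]
It is semistable, being an extension of rank one torsion-free sheaves of degree zero. An invertible sheaf of degree $\ge0$ has no nonzero map to $I$. So $N$ is the only invertible subsheaf of $E$ of degree $\ge0$.

An endomorphism of $E$ thus preserves $N$, and after subtracting a scalar it factors through a map $I\to E$. The extension does not split and $\operatorname{Hom}(I,N)=0$, so this map is zero. Hence $E$ is simple, and $\PE$ has no holomorphic vector fields.

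Write $\chi(\Sym^jE\otimes L^{jk})=a_0j^3+a_1j^2+\cdots$. By Riemann--Roch, $\beta=a_1/a_0$ equals $1+O(1/k)$. A decreasing filtration with total weight $b_0j^4+b_1j^3+\cdots$ has invariant $\DF=\beta b_0-b_1$. The following computation is of the kind made in \cite{RT1,KR,OS}.

\begin{lem}\label{sub}
Let $\cS\subset E$ be invertible. Put $D=2c_1(\cS)-c_1(E)$, $P=kL+\frac12c_1(E)$ and $c=c_2(E\otimes\cS^{-1})$. Then
\[
24\DF(\cY_\cS)=-(6-2\beta)\,P\cdot D-(4-\beta)\,c+K_M\cdot D .
\]
For any rank one subsheaf $\cS$, the number $24\DF(\cY_\cS)$ is at least the right side evaluated on $\cS^{**}$, provided that $\beta\le4$.
\end{lem}

\begin{proof}
The $i$-th graded piece of $\Sym^jE\otimes L^{jk}$ has rank one. With $y=i/j-\frac12$, its first Chern class is $j(P+yD)$ and its second Chern class is $c\binom{j-i+1}2$. So its Euler characteristic is $j^2p(y)+jq(y)+\chi(\cO_M)$, where
\[
2p=(P+yD)^2-c(\tfrac12-y)^2,\qquad 2q=-K_M\cdot(P+yD)-c(\tfrac12-y).
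\]
Shifting the weight $i$ to $jy$ does not change $\DF$. The Euler--Maclaurin formula then gives $b_0=p'(0)/12$ and $b_1=q'(0)/12+p'(0)/4$. This proves the formula.

In general $\cS=\cS^{**}\otimes I'$, with $I'$ of finite colength. Take a composition of blow-ups $M'\to M$ with $I'\cO_{M'}=\cO(-\Gamma)$, and let $\cS'=\cS^{**}(-\Gamma)$. The space $\cY_{\cS'}$ is a hypersurface in a $\PP^2$-bundle over $M'\times\CC$ which is smooth in codimension one, so it is normal. It maps birationally to $\cY_\cS$, compatibly with the line bundles. Normalization does not increase $\DF$ \cite[\S5]{RT2}, and the intersection formula for $\DF$ is invariant under birational pull-back between normal varieties. So $24\DF(\cY_\cS)$ is at least the above expression computed on $M'$.

On $M'$, the quantities $D$ and $c$ of $\cS^{**}$ are replaced by $D-2\Gamma$ and $c+\Gamma^2$. This adds $-(4-\beta)\Gamma^2-2K_{M'/M}\cdot\Gamma$. Both terms are nonnegative, since $-\Gamma$ is nef over $M$, while $\Gamma$ and $K_{M'/M}$ are effective and exceptional.
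\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
(1) By Lemma \ref{sub} it suffices to estimate the formula for $\cS^{**}$. If $\cS^{**}=N$, then $D=N$, $P\cdot D=-36$, $c=36$ and $K_M\cdot D=0$. Hence
\begin{equation}\label{DFN}
\DF(\cY_N)=\tfrac32(2-\beta)>0 .
\end{equation}
Otherwise $d=-D\cdot L\ge1$. The central fibre of $\cY_\cS$ contains the surface $\Proj\bigoplus\cS^j$, which is birational to $M$. Ampleness on this surface gives $(c_1(\cS)+kL)\cdot L\ge0$, that is, $d\le2kL^2$. By the Hodge index theorem, $D^2=d^2/L^2-e^2\le2kd-e^2$ for some $e\ge0$, and $|N\cdot D|\le\sqrt{72}\,e$. Since $c=D^2/4+54$, we obtain
\[
24\DF(\cY_\cS)\ge\big(4-\tfrac32\beta\big)kd-d+\tfrac14(4-\beta)e^2-C(e+1),
\]
with $C$ independent of $\cS$ and $k$. This is positive for large $k$, uniformly in $\cS$.

(2) The central fibre of $\cY_N$ is not semi-log canonical over the chosen point. Odaka's work \cite{O2} suggests that a modification supported there will lower the invariant, and we write one down. For $j\ge0$ and $\lambda\in\mathbb Z$ put
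\[
\mathcal F^\lambda_j=\sum N^i\cdot\Lie m^l\cdot\Sym^{j-i}E\ \subset\ \Sym^jE ,
\]
where the sum runs over all $0\le i\le j$ and $l\ge0$ with $\lambda\le6i+l$ and $\lambda\le6i+6j$.

These inequalities define a finitely generated monoid of quadruples $(j,\lambda,i,l)$, and the summands multiply according to its addition. So the Rees algebra $\bigoplus t^{-\lambda}\mathcal F_j^\lambda$ is finitely generated over $\cO_M[t]$. Its relative $\Proj$ is flat over $\CC$. For all large $k$ it is therefore a test configuration for $(\PE,\cO(1)\otimes L^k)$. Its total weight is $\sum_{\lambda\ge1}\chi(\mathcal F_j^\lambda\otimes L^{jk})$ for $j$ large and divisible.

Since $N\subset\Lie m^6E$, the summand with the smallest admissible $i$ contains the others. Thus $\mathcal F_j^\lambda=0$ for $\lambda>12j$, and
\[
\mathcal F_j^\lambda=
\begin{cases}
\Lie m^\lambda\Sym^jE,&0\le\lambda\le6j,\\
N^i\,\Lie m^{6j-b}\Sym^{j-i}E,&\lambda=6j+6i-b,\ \ 1\le i\le j,\ \ 0\le b\le5 .
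\end{cases}
\]
Deleting the powers of $\Lie m$ gives the filtration of $\cY_N$, with the weight $i$ replaced by $6j+6i$. That filtration has invariant $6\DF(\cY_N)$. The powers of $\Lie m$ lower the total weight by the sum of the colengths, which is
\begin{align*}
&(j+1)\sum_{\lambda=1}^{6j}\binom{\lambda+1}2+\sum_{i=1}^j(j-i+1)\sum_{b=0}^5\binom{6j-b+1}2\\
&\quad=(j+1)(36j^3+18j^2+2j)+\frac{j(j+1)}2\,(108j^2-72j+20)\\
&\quad=90j^4+72j^3+O(j^2).
\end{align*}
Together with \eqref{DFN}, this gives
\[
\DF=9(2-\beta)-(90\beta-72)=90-99\beta=-9+O(1/k).
\]
So $(\PE,\cO(1)\otimes L^k)$ is K-unstable for all large $k$. Normalizing keeps the invariant negative. As $\PE$ has no holomorphic vector fields, Theorem \ref{K} shows that it has no extremal metric in these classes.
\end{proof}

\begin{thebibliography}{ACGT}

\bibitem[AGG]{AGG} L. \'Alvarez-C\'onsul, M. Garcia-Fernandez and O. Garc\'ia-Prada, \emph{Coupled equations for K\"ahler metrics and Yang--Mills connections}, Geom. Topol. 17 (2013), 2731--2812.

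\bibitem[ACGT]{ACGT} V. Apostolov, D. Calderbank, P. Gauduchon and C. T{\o}nnesen-Friedman, \emph{Extremal K\"ahler metrics on projective bundles over a curve}, Adv. Math. 227 (2011), 2385--2424.

\bibitem[AK]{AK} V. Apostolov and J. Keller, \emph{Relative K-polystability of projective bundles over a curve}, arXiv:1701.08507.

\bibitem[BJ]{BJ} S. Boucksom and M. Jonsson, \emph{On the Yau--Tian--Donaldson conjecture for weighted cscK metrics}, preprint, 2025.

\bibitem[B]{B} T. Br\"onnle, \emph{Extremal K\"ahler metrics on projectivized vector bundles}, Duke Math. J. 164 (2015), 195--233.

\bibitem[DZ]{DZ} T. Darvas and K. Zhang, \emph{A YTD correspondence for constant scalar curvature metrics}, preprint, 2025.

\bibitem[De]{De} R. Dervan, \emph{Relative K-stability for K\"ahler manifolds}, Math. Ann. 372 (2018), 859--889.

\bibitem[DS1]{DS1} R. Dervan and L. M. Sektnan, \emph{Optimal symplectic connections on holomorphic submersions}, Comm. Pure Appl. Math. 74 (2021), 2132--2184.

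\bibitem[DS2]{DS2} R. Dervan and L. M. Sektnan, \emph{Extremal K\"ahler metrics on blowups}, arXiv:2110.13579.

\bibitem[F]{F} J. Fine, \emph{Constant scalar curvature K\"ahler metrics on fibred complex surfaces}, J. Differential Geom. 68 (2004), 397--432.

\bibitem[FM]{FM} A. Futaki and T. Mabuchi, \emph{Bilinear forms and extremal K\"ahler vector fields associated with K\"ahler classes}, Math. Ann. 301 (1995), 199--210.

\bibitem[H1]{H1} Y.-J. Hong, \emph{Constant Hermitian scalar curvature equations on ruled manifolds}, J. Differential Geom. 53 (1999), 465--516.

\bibitem[H2]{H2} Y.-J. Hong, \emph{Gauge-fixing constant scalar curvature equations on ruled manifolds and the Futaki invariants}, J. Differential Geom. 60 (2002), 389--453.

\bibitem[H3]{H3} Y.-J. Hong, \emph{Stability and existence of critical Kaehler metrics on ruled manifolds}, J. Math. Soc. Japan 60 (2008), 265--290.

\bibitem[JY]{JY} S. Jubert and C. Yin, \emph{On the effective Yau--Tian--Donaldson conjecture for projective bundles}, arXiv:2602.13133.

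\bibitem[KR]{KR} J. Keller and J. Ross, \emph{A note on Chow stability of the projectivization of Gieseker stable bundles}, J. Geom. Anal. 24 (2014), 1526--1546.

\bibitem[K]{K} S. Kobayashi, \emph{Differential geometry of complex vector bundles}, Princeton University Press, 1987.

\bibitem[Liu]{Liu} J. Liu, \emph{Disproof of the Yau--Tian--Donaldson conjecture}, arXiv:2608.19301.

\bibitem[LS]{LS} Z. Lu and R. Seyyedali, \emph{Extremal metrics on ruled manifolds}, Adv. Math. 258 (2014), 127--153; arXiv:1310.3006.

\bibitem[O1]{O1} Y. Odaka, \emph{A generalization of the Ross--Thomas slope theory}, Osaka J. Math. 50 (2013), 171--185.

\bibitem[O2]{O2} Y. Odaka, \emph{The GIT stability of polarized varieties via discrepancy}, Ann. of Math. 177 (2013), 645--661.

\bibitem[OS]{OS} A. Ortu and L. M. Sektnan, \emph{Constant scalar curvature K\"ahler metrics and semistable vector bundles}, arXiv:2406.08284.

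\bibitem[RT1]{RT1} J. Ross and R. Thomas, \emph{An obstruction to the existence of constant scalar curvature K\"ahler metrics}, J. Differential Geom. 72 (2006), 429--466.

\bibitem[RT2]{RT2} J. Ross and R. Thomas, \emph{A study of the Hilbert--Mumford criterion for the stability of projective varieties}, J. Algebraic Geom. 16 (2007), 201--255.

\bibitem[SS]{SS} J. Stoppa and G. Sz\'ekelyhidi, \emph{Relative K-stability of extremal metrics}, J. Eur. Math. Soc. 13 (2011), 899--909.

\bibitem[Sz]{Sz} G. Sz\'ekelyhidi, \emph{On blowing up extremal K\"ahler manifolds}, Duke Math. J. 161 (2012), 1411--1453.

\bibitem[Tr]{Tr} A. Trusiani, \emph{A solution to the Yau--Tian--Donaldson conjecture through special Fujita approximations}, arXiv:2605.30063.

\bibitem[W]{W} X. Wang, \emph{Height and GIT weight}, Math. Res. Lett. 19 (2012), 909--926.

\end{thebibliography}

\end{document}
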